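\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathtools,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\kmin}{\kappa_{\mathrm{min}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\numberwithin{equation}{section}

\begin{document}
\title[Polynomials on the multislice]{Tail comparison and two-sided moment inequalities for polynomials on the multislice}
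\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{concentration of measure, decoupling, Erd\H{o}s--R\'enyi graphs, multislice, sampling without replacement}

\begin{abstract}
We prove that the tails of a vector-valued polynomial on the multislice are dominated by those of the same polynomial in independent variables with the same marginals. The constants depend on the degree only. As a consequence, the multilevel inequality of Sambale and Sinulis extends from multilinear to arbitrary polynomials, with a sub-Gaussian norm in place of the diameter and with only the derivatives tangent to the multislice. This sharpens their bound for triangles in $G(n,M)$.

We also prove two-sided decoupling inequalities for functions of any fixed order on any multislice, including the symmetric group, and determine the optimal loss in the reverse moment comparison with independent variables.
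\end{abstract}
\maketitle

\section{Introduction}

Fix positive integers $\kappa_1,\dots,\kappa_L$, $L\ge2$, with sum $N$, and a set $\cX=\{x_1<\dots<x_L\}\subset\IR$. The \emph{multislice} $\Omega_\kappa$ consists of the vectors in $\cX^N$ that have exactly $\kappa_\ell$ entries equal to $x_\ell$ for each $\ell$. It is a slice of the hypercube if $L=2$ and a copy of the symmetric group $S_N$ if $L=N$. Throughout, $\omega$ is uniformly distributed on $\Omega_\kappa$, and $X=(X_1,\dots,X_N)$ has independent coordinates with
\[
\IP(X_i=x_\ell)=\kappa_\ell/N,\qquad \ell=1,\dots,L.
\]
Thus $\omega$ and $X$ are samples from one population, drawn without and with replacement. We write $\kmin=\min_\ell\kappa_\ell$, $\abs{\cX}=x_L-x_1$, $[N]=\{1,\dots,N\}$ and $\norm{Y}_p=(\IE\norm{Y}^p)^{1/p}$.

Hoeffding \cite{Hoe63} showed that the sum of a sample drawn without replacement is dominated in the convex order by the sum of a sample drawn with replacement. For polynomials, concentration has so far been proved by separate arguments. Adamczak \cite{Ada15} treated quadratic forms. Sambale and Sinulis \cite{SS22} treated multilinear polynomials of any degree, using functional inequalities and the moment estimates of \cite{APS22}. Recently, Zou, Xu, Ding and Han \cite{ZXDH26} proved decoupling and Hanson--Wright inequalities for permutation statistics of order two. In another direction, the invariance principles of \cite{FM19,BKLM21} approximate the law of $f(\omega)$ by a product model. Their errors are additive, so they do not see small tail probabilities. Couplings with product spaces are also used for hypercontractivity in \cite{FKLM24}.

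\subsection{Concentration inequalities for polynomials}

Our main result compares the two distributions directly, at every level $t$.

\begin{theorem}\label{thm:main}
For every $d$ there is a constant $C=C(d)$ with the following property. If $E$ is a real normed space and $f\colon\IR^N\to E$ is a polynomial of degree at most $d$, then for all $t\ge0$
\begin{equation}\label{eq:main}
\IP\big(\norm{f(\omega)}>t\big)\le C\,\IP\big(C\norm{f(X)}>t\big).
\end{equation}
In particular, $\norm{f(\omega)}_p\le C^2\norm{f(X)}_p$ for all $p\ge1$.
\end{theorem}

There is no assumption on $\kappa$, $L$ or $\cX$, and $f$ need not be multilinear or centered. Conditioning on $\{X\in\Omega_\kappa\}$ would lose a factor of order $\sqrt N$ already on the middle slice. By \eqref{eq:main}, any bound on $\IP(\norm{f(X)-c}>t)$ passes to the multislice with the same centering $c$ and a change of constants. This applies, for instance, to the sparse polynomial inequalities of \cite{DW26}. Taking $E=\ell_\infty^m$ covers suprema of polynomials. We have not tried to optimize $C(d)$.

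To state an explicit consequence, we use the tensor norms of Lata{\l}a \cite{La06}. Let $\mathcal P_k$ be the set of partitions of $[k]$. For a $k$-tensor $A=(a_\bi)_{\bi\in[N]^k}$ and $\cI\in\mathcal P_k$, put
\[
\norm{A}_\cI=\sup\Big\{\sum_\bi a_\bi\prod_{I\in\cI}y^I_{\bi_I}\colon\ \sum_{\bi_I}(y^I_{\bi_I})^2\le1\text{ for all }I\in\cI\Big\},
\]
where $\bi_I=(i_s)_{s\in I}$. Let $\Pi$ be the orthogonal projection of $\IR^N$ onto $\{y\colon\sum_iy_i=0\}$, and set
\[
K=\norm{\omega_1-\IE\omega_1}_{\psi_2}=\inf\big\{s>0\colon\IE\exp\big((\omega_1-\IE\omega_1)^2/s^2\big)\le2\big\}.
\]

\begin{theorem}\label{thm:AW}
Let $f\colon\IR^N\to\IR$ be any polynomial of degree at most $d$, and let $T_k=\Pi^{\otimes k}\,\IE\nabla^kf(\omega)$. There is $c=c(d)>0$ such that for all $t>0$
\[
\IP\big(\abs{f(\omega)-\IE f(\omega)}\ge t\big)\le2\exp\Big(-c\min_{1\le k\le d}\min_{\cI\in\mathcal P_k}\Big(\frac{t}{K^k\norm{T_k}_\cI}\Big)^{2/\abs{\cI}}\Big).
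\]
\end{theorem}

Theorem 1.2 of \cite{SS22} is this bound for multilinear $f$, with $\abs{\cX}$ in place of $K$ and without the projection. It is contained in Theorem \ref{thm:AW}, because $K\le\abs{\cX}/\sqrt{\log2}$ and $\norm{\Pi^{\otimes k}A}_\cI\le\norm{A}_\cI$. The example $f(\omega)=\omega_1$ shows that $K$ cannot be replaced by a quantity of smaller order.

Both gains are visible in the Erd\H{o}s--R\'enyi graph $G(n,M)$. Its edge indicators form a uniform point of the multislice with $N=\binom n2$, $\cX=\{0,1\}$ and $\kappa=(N-M,M)$.

\begin{proposition}\label{prop:tri}
Let $f$ be the number of triangles in $G(n,M)$, $q=M/N$ and $\lambda=(\log(2/q))^{-1/2}$. With an absolute constant $c>0$, for all $t>0$,
\[
\IP(\abs{f-\IE f}\ge t)\le2\exp\Big(-c\min\Big(\frac{t^2}{(\lambda^6+q^2\lambda^4)n^3},\frac{t}{\lambda^3n^{1/2}+q\lambda^2n},\frac{t^{2/3}}{\lambda^2}\Big)\Big).
\]
\end{proposition}

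Compared with \cite[Proposition 1.3]{SS22}, the term $q^4n^4$ has disappeared from the first denominator. Moreover, we obtain the logarithmic factors of the $G(n,p)$ bound in \cite{AW15}, whose absence is pointed out in \cite{SS22}. For fixed $q$ we recover the exponent $\min(t^2/n^3,t/n)$, which Goldschmidt, Griffiths and Scott \cite{GGS20} found by martingale methods and which is of optimal order.

\subsection{Sampling without replacement}

A statistic of a sample of size $n\le N$ is a function of $\omega_1,\dots,\omega_n$, so Theorem \ref{thm:main} applies to every sample size. The powers of the observations may be replaced by any fixed number of features.

\begin{theorem}\label{thm:V}
Let $V$ be a linear space of real functions on $\cX$ that contains the constants and has dimension at most $r$. Let $f\colon\cX^N\to E$ be a finite sum of terms
\[
y\mapsto c\,v_1(y_{i_1})\cdots v_k(y_{i_k}),\qquad c\in E,\quad v_s\in V,\quad k\le d,
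\]
with distinct indices $i_1,\dots,i_k$. Then \eqref{eq:main} holds with $C=C(d,r)$.
\end{theorem}

Theorem \ref{thm:main} is the case $V=\operatorname{span}(1,x,\dots,x^d)$. The linear case gives a tail version of Hoeffding's theorem for weighted sums. For unweighted sums of vectors, such an inequality was asked for in \cite{Git12}; a related comparison between sums of independent vectors is proved in \cite{MP01}.

The dependence on $r$ cannot be dropped. Indeed, let $L=N$ and $f(y)=\sum_{i<j}(\eins_{y_i=y_j}-1/N)$. Then $f(\omega)=-(N-1)/2$, whereas $\IE f(X)^2\le N/2$.

\subsection{Two-sided moment inequalities}

Inequality \eqref{eq:main} cannot be reversed as it stands, since a nonzero polynomial may vanish on $\Omega_\kappa$. We now remove this ambiguity and allow all features at once. Say that a function has \emph{order $d$} if it is a sum of functions of at most $d$ coordinates each. Let $[N]_k$ be the set of $k$-tuples of distinct elements of $[N]$. We call $h\colon[N]^k\times\cX^k\to\IR$ \emph{harmonic} if
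\begin{itemize}
\item $h(\bi;y)$ is invariant under simultaneous permutations of $\bi$ and $y$;
\item $h(\bi;y)=0$ unless $\bi\in[N]_k$ and $y$ is a possible value of $(\omega_1,\dots,\omega_k)$;
\item $\sum_{i_k}h(\bi;y)=0$ and $\IE[h(\bi;\omega_1,\dots,\omega_k)\mid\omega_1,\dots,\omega_{k-1}]=0$.
\end{itemize}
For $k=0$, any constant is harmonic. Finally, put
\[
\beta_p=\min\Big(\frac{e+p/\kmin}{\log(e+p/\kmin)},\ \frac{N}{\kmin}\Big).
\]

\begin{theorem}\label{thm:two}
Let $N\ge N_0(d)$ and let $f\colon\Omega_\kappa\to\IR$ have order $d$. There are unique harmonic $h_0,\dots,h_d$ such that
\[
\tilde f(y)=\sum_{k=0}^d\sum_{\bi\in[N]_k}h_k(\bi;y_{i_1},\dots,y_{i_k}),\qquad y\in\cX^N,
\]
agrees with $f$ on $\Omega_\kappa$. Define
\[
Z_k=\sum_{\bi\in[N]_k}\epsilon^1_{i_1}\cdots\epsilon^k_{i_k}\,h_k(\bi;\omega^1_{i_1},\dots,\omega^k_{i_k}),
\]
where the $\omega^s$ are copies of $\omega$, the $\epsilon^s_i$ are random signs, and all of these are independent. Then, with $C=C(d)$,
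\begin{align}
C^{-1}\norm{f(\omega)}_p&\le\sum_{k=0}^d\norm{Z_k}_p\le C\norm{f(\omega)}_p,&&p\ge1,\label{eq:two1}\\
C^{-1}\norm{f(\omega)}_p&\le\norm{\tilde f(X)}_p\le C\beta_p^d\norm{f(\omega)}_p,&&p\ge2.\label{eq:two2}
\end{align}
\end{theorem}

The restriction on $N$ is harmless. For the finitely many $\kappa$ with $N<N_0(d)$, any linear choice of representing kernels satisfies both estimates, by equivalence of norms in finite dimension. If $\cX=\{0,1\}$, then $\tilde f$ is the harmonic multilinear polynomial studied in \cite{FM19}.

For $L=N$, Theorem \ref{thm:two} covers all permutation statistics of order $d$. The decoupling and randomization inequalities of \cite{ZXDH26} are upper bounds on exponential moments for $d=2$, with explicit constants. In contrast, \eqref{eq:two1} is two-sided and holds for every order. By \eqref{eq:two2}, the moments of $f(\omega)$ and $\tilde f(X)$ are equivalent for $2\le p\le\kmin$, and for all $p\ge2$ if $\kmin$ is proportional to $N$. In these ranges, Theorem \ref{thm:main} applied to a polynomial $\tilde f$ loses only a constant in $L^p$. Outside them, no other extension can avoid the factor $\beta_p^d$.

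\begin{proposition}\label{prop:sharp}
Let $\cX=\{0,1\}$, $N$ even and $\kappa=(N-M,M)$ with $d\le M\le N/2$. Let $f(\omega)=(\omega_1+\dots+\omega_{N/2})^d$. Every $g\colon\{0,1\}^N\to\IR$ of order $d$ that agrees with $f$ on $\Omega_\kappa$ satisfies
\[
\norm{g(X)}_p\ge c(d)\beta_p^d\norm{f(\omega)}_p\qquad\text{for all }p\ge2.
\]
\end{proposition}

\section{Comparison inequalities on the multislice}

Our method is to split the population at random into parts and to compare one part at a time with an independent sample. This section provides the comparisons for a single part.

All random variables below take finitely many values. We write $Y\preceq Z$ if $\IP(\norm Y>t)\le C\,\IP(C\norm Z>t)$ for all $t>0$ (and hence for $t=0$), where $C$ depends only on the parameters indicated. This relation is transitive and implies $\norm{Y}_p\le C^2\norm{Z}_p$. It is stable under sums of boundedly many left-hand sides. If it holds conditionally with a uniform constant, it holds unconditionally. We also use that, for fixed vectors $c_i$ and independent signs $\epsilon_i$,
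\begin{equation}\label{eq:subsum}
\IP\Big(\norm[\Big]{\sum_{i\in A}\epsilon_ic_i}>t\Big)\le2\,\IP\Big(\norm[\Big]{\sum_{i}\epsilon_ic_i}>t\Big),
\end{equation}
as one sees by reversing the signs outside $A$.

Fix $z\in\Omega_\kappa$. Let $\pi$ be uniform on $S_N$, and let $\xi\colon[N]\to[N]$ be a uniform random map. Then we may take $\omega=z\circ\pi$ and $X=z\circ\xi$. Superscripts and primes on $\pi,\xi,\epsilon$ denote independent copies. For a map $\eta\colon I\to[N]$ with $I\subset[N]$, let $P_\eta=\sum_{i\in I}e_ie_{\eta(i)}^T\in\IR^{N\times N}$. The diagonal matrices with diagonals $\eins_I$ and $\epsilon=(\epsilon_i)_{i\le N}$ are denoted by $D_I$ and $D_\epsilon$.

A \emph{kernel of order $k$} is a map $h\colon[N]^k\times[N]^k\to E$. We identify it with the multilinear form
\[
h(Q_1,\dots,Q_k)=\sum_{\bi,\bj}h(\bi,\bj)\prod_{s=1}^kQ_s(i_s,j_s)
\]
on $N\times N$ matrices, and abbreviate $h[Q]=h(Q,\dots,Q)$. It is \emph{symmetric} if this form is, and \emph{diagonal-free} if it vanishes for $\bi\notin[N]_k$. A kernel $b$ of order one is written $b_i(j)$, so that $b(P_\eta)=\sum_ib_i(\eta(i))$. Comparisons for kernels of order one extend to multilinear forms in independent matrices: condition on all arguments but one, and replace the arguments in turn.

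The first two lemmas are versions of results of de la Pe\~na and Montgomery-Smith \cite{PM95}. We include their short proofs.

\begin{lemma}\label{lem:anti}
Let $G$ be an $E$-valued function of order $d$ of independent variables, each uniform on a set of at most $d$ elements. Then
\[
\IP(\norm G\ge\norm{\IE G}/2)\ge\gamma_d:=\tfrac9{16}(9d)^{-d}.
\]
\end{lemma}

\begin{proof}
Choose a functional $\varphi$ of norm one with $\varphi(\IE G)=\norm{\IE G}$, and put $g=\varphi(G)$. Hypercontractivity \cite[Theorem 10.21]{OD14} gives $\IE g^4\le(9d)^d(\IE g^2)^2$. By the Paley--Zygmund inequality, $\IP(\abs g\ge\norm g_2/2)\ge\gamma_d$. Finally, $\norm g_2\ge\norm{\IE G}$.
\end{proof}

\begin{lemma}\label{lem:dec}
If $h$ is a symmetric diagonal-free kernel of order $k$, then $h(P_{\xi^1},\dots,P_{\xi^k})\preceq h[P_\xi]$, with a constant depending on $k$.
\end{lemma}

\begin{proof}
For $\emptyset\ne S\subset[k]$, put $Q_S=\sum_{s\in S}P_{\xi^s}$. Let $c_1,\dots,c_N$ be independent and uniform on $S$, and let $\eta(i)=\xi^{c_i}(i)$. Then $\eta$ has the law of $\xi$. Given $\xi^1,\dots,\xi^k$, the variable $h[P_\eta]$ has order $k$ in the $c_i$ and mean $\abs S^{-k}h[Q_S]$. Lemma \ref{lem:anti} yields $h[Q_S]\preceq h[P_\xi]$. It remains to use the polarization identity $k!\,h(P_{\xi^1},\dots,P_{\xi^k})=\sum_S(-1)^{k-\abs S}h[Q_S]$.
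\end{proof}

\begin{proposition}\label{prop:switch}
Let $I,J\subset[N]$ with $\abs I=\abs J=m\ge\alpha N$. Let $\sigma\colon I\to J$ be a uniform bijection and $\rho$ a fixed permutation of $I$. For every kernel $b$ of order one,
\[
b(P_\sigma-P_{\sigma\rho})\preceq b(D_\epsilon P_\pi)\qquad\text{and}\qquad b(P_\sigma-P_{\sigma\rho})\preceq b(P_\xi),
\]
with constants depending on $\alpha>0$ only.
\end{proposition}

\begin{proof}
Let $\eta$ be either $\pi$ or $\xi$, and put $Y_A=\sum_{i\in A}\epsilon_ib_i(\sigma(i))$ for $A\subset I$. We first show that
\begin{equation}\label{eq:YA}
Y_A\preceq b(D_\epsilon P_\eta).
\end{equation}
The variable $H=\abs{\eta(I)\cap J}\le m$ has mean $m^2/N$ or $m(1-(1-1/N)^m)$. In both cases $\IE H\ge\alpha m/2$. Hence $\IP(H\ge n)\ge\alpha/4$ for every integer $n\le\lceil\alpha m/4\rceil$.

On $\{H\ge n\}$, select $n$ points of $\eta(I)\cap J$ uniformly, and for each of them a uniform preimage in $I$. The law of $\eta$ is invariant under permutations of $I$ and of $J$. So the restriction of $\eta$ to these preimages is uniform among the injections from $n$-subsets of $I$ into $J$. The same is true of $\sigma|_B$, where $B$ is an independent uniform $n$-subset of $I$. By \eqref{eq:subsum}, $Y_B\preceq b(D_\epsilon P_\eta)$. Now partition $I$ at random into at most $\lceil4/\alpha\rceil$ sets of prescribed sizes not exceeding $\lceil\alpha m/4\rceil$. This gives \eqref{eq:YA} for $A=I$, and \eqref{eq:subsum} gives it for all $A$.

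Next, let $\rho$ be an involution, and let $A$ contain one point of each of its $2$-cycles. Then
\[
b(P_\sigma-P_{\sigma\rho})=\sum_{i\in A}\big(b_i(\sigma i)+b_{\rho i}(\sigma\rho i)-b_i(\sigma\rho i)-b_{\rho i}(\sigma i)\big).
\]
Exchanging the values $\sigma i$ and $\sigma\rho i$ preserves the law of $\sigma$ and changes the sign of the $i$-th summand only. We may therefore multiply the summands by independent signs. The result splits into four sums, each distributed as $Y_A$ or $Y_{\rho(A)}$. Thus $b(P_\sigma-P_{\sigma\rho})\preceq b(D_\epsilon P_\eta)$. An arbitrary $\rho$ is a product $\rho_1\rho_2$ of two involutions, and the same conclusion follows by inserting $P_{\sigma\rho_1}$.

Finally, the left-hand side is unchanged if $b_i$ is replaced by $b_i-b_i(\xi'(i))$. Conditioning on $\xi'$, we see that it is dominated by $b(D_\epsilon(P_\xi-P_{\xi'}))$. This variable has the law of $b(P_\xi)-b(P_{\xi'})$, which is dominated by $b(P_\xi)$.
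\end{proof}

Proposition \ref{prop:switch} controls the fluctuations of $b(P_\sigma)$. To control its location, we need $J$ to be representative of the whole population. Since we compare tails rather than moments, this has to hold for truncated features.

\begin{definition}
Let $V\subset\IR^N$ be a subspace and $R\ge1$. A set $J\subset[N]$ is \emph{$R$-regular} if $\abs J\ge N/R$ and the vector $\theta=\eins_J-(\abs J/N)\eins$ satisfies
\[
\abs[\big]{\langle\theta,v\eins_{\abs v\le1}\rangle}\le R\Big(1+\sum_{j=1}^N\min(1,v(j)^2)\Big)\qquad\text{for all }v\in V.
\]
\end{definition}

The next proof peels off maximal volume bases, in the spirit of the coreset construction in \cite{AHY08}.

\begin{lemma}\label{lem:reg}
Let $\dim V\le r$, $\delta\in(0,1)$ and $N\ge8k/\delta$. Let $J$ contain each point of $[N]$ independently with probability $1/k$. Then $J$ is $R$-regular with probability at least $1-\delta$, where $R=R(r,k,\delta)$.
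\end{lemma}

\begin{proof}
Every $U\subset[N]$ contains a set $B$ with $\abs B\le r$ such that
\[
\max_U\abs v\le r\max_B\abs v\qquad\text{for all }v\in V,
\]
where $\max_\emptyset=0$. Indeed, take a basis $(v_a)$ of $V|_U$, choose points $j_b\in U$ maximizing $\abs{\det(v_a(j_b))}$, and apply Cramer's rule. Starting from $U_0=[N]$, let $B_m$ be such a set for $U_{m-1}$, and put $U_m=U_{m-1}\setminus B_m$. These sets are deterministic.

Let $H_m$ be the orthogonal projection onto $\{v\eins_{U_m}\colon v\in V\}$. Since $\theta=\Pi(\eins_J-\eins/k)$, we have $\IE\abs{H_m\theta}^2\le\norm{H_m\Pi}_{\mathrm{HS}}^2\le r$. By the inequalities of Markov and Chebyshev, with probability at least $1-\delta/2-4k/N\ge1-\delta$,
\[
\abs{H_m\theta}^2\le4rm/\delta\quad\text{for all }m=1,2,4,8,\dots,\qquad\text{and}\qquad\abs J\ge N/(2k).
\]

Assume this event. Fix $v\in V$ and put $w=\sum_j\min(1,v(j)^2)$. Choose a power of two $m$ with $w<m\le2(1+w)$. The set $\{\abs v>1\}$ has fewer than $m$ points, so it misses one of the disjoint sets $B_1,\dots,B_m$. Consequently $\abs v\le r$ on $U_m$, and $\abs{v\eins_{U_m}}^2\le r^2w$. The vector $v\eins_{\abs v\le1}-v\eins_{U_m}$ has at most $rm$ entries outside $U_m$, each bounded by $1$. It has at most $m$ nonzero entries in $U_m$, each bounded by $r$. As $\abs{\theta(j)}\le1$, we obtain
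\[
\abs[\big]{\langle\theta,v\eins_{\abs v\le1}\rangle}\le r\sqrt w\,\abs{H_m\theta}+2rm\le2r\big(\sqrt{4r/\delta}+2\big)(1+w).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lin}
Let $V\subset\IR^N$ contain the constants, let $J$ be $R$-regular, and let $\sigma\colon I\to J$ be a uniform bijection independent of $\xi$. If $b_i\in V\otimes E$ for all $i$, then
\[
b(P_\sigma-D_IP_\xi)\preceq b(P_\xi),
\]
with a constant depending on $R$ only.
\end{proposition}

\begin{proof}
Write $m=\abs J$ and $T=b(P_\sigma-D_IP_\xi)$, and let $T'$ be an independent copy of $T$, built from $\sigma'$ and $\xi'$. Put
\[
\Delta_i=b_i(\xi(i))-b_i(\xi'(i)),\qquad\Delta=\sum_{i\in I}\Delta_i.
\]
Then $\Delta$ is a difference of two variables with the law of $b(P_\xi)$, so $\Delta\preceq b(P_\xi)$. Moreover, $T-T'=b(P_\sigma-P_{\sigma\rho})-\Delta$, where $\rho=\sigma^{-1}\sigma'$ is independent of $\sigma$. Proposition \ref{prop:switch} gives $T-T'\preceq b(P_\xi)$.

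Let $\delta=1/(1000R)$ and $C_0=(2R+1)/\delta$. We claim that for every $\tau>0$ and every functional $\varphi$ of norm at most one,
\begin{equation}\label{eq:claim}
\IP(\norm\Delta>\tau)\le\delta\quad\Longrightarrow\quad\IP(\abs{\varphi(T)}\le C_0\tau)\ge1/2.
\end{equation}
Assume this, and put $\tau=t/(2C_0)$. If the hypothesis of \eqref{eq:claim} fails, then $\IP(\norm T>t)\le\delta^{-1}\IP(\norm\Delta>\tau)$ trivially. If it holds, condition on $T$ and apply \eqref{eq:claim} to $T'$, with a norming functional of $T$. This yields $\IP(\norm T>t)\le2\IP(\norm{T-T'}>t/2)$. In either case the proposition follows.

To prove \eqref{eq:claim}, replace $b_i$ by $(\delta/\tau)\varphi\circ b_i\in V$. Then $\IP(\abs\Delta>\delta)\le\delta$, and we have to show $\IP(\abs T\le2R+1)\ge1/2$. The characteristic functions of the $\Delta_i$ are nonnegative. So for $0\le s\le1$,
\[
e^{-6\delta}\le1-3\delta\le\IE\cos(s\Delta)\le\exp\Big(-\sum_{i\in I}\IE(1-\cos(s\Delta_i))\Big).
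\]
Take logarithms, integrate over $s$, and use $1-(\sin y)/y\ge\min(1,y^2)/7$. This gives $\sum_{i\in I}\IE\min(1,\Delta_i^2)\le42\delta$. Fixing a suitable value of $\xi'$, we find constants $c_i$ such that the functions $v_i=b_i-c_i\in V$ satisfy
\begin{equation}\label{eq:small}
\sum_{i\in I}\sum_{j=1}^N\min(1,v_i(j)^2)\le42\delta N.
\end{equation}
Let $g_i=v_i\eins_{\abs{v_i}\le1}$ and $T_0=\sum_{i\in I}(g_i(\sigma(i))-g_i(\xi(i)))$. The constants $c_i$ cancel in $T$, and $N/m\le R$. Hence \eqref{eq:small} and regularity give
\begin{gather*}
\IP(T\ne T_0)\le42\delta N\Big(\frac1m+\frac1N\Big)\le0.084,\\
\abs{\IE T_0}=\frac1m\abs[\Big]{\sum_{i\in I}\langle\theta,g_i\rangle}\le\frac Rm(m+42\delta N)\le2R.
\end{gather*}
By Hoeffding's variance formula \cite{Hoe51}, the variance of $\sum_{i\in I}g_i(\sigma(i))$ is at most $(m-1)^{-1}\sum_{i\in I,j\in J}g_i(j)^2$ if $m\ge2$. It is zero if $m=1$. Thus $\operatorname{Var}T_0\le42\delta N(2/m+1/N)\le0.126$. Chebyshev's inequality completes the proof.
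\end{proof}

The last comparison goes in the opposite direction.

\begin{proposition}\label{prop:rev}
There is an absolute constant $C$ such that for all $b_i\colon\cX\to\IR$ and $p\ge2$,
\[
\norm[\Big]{\sum_i\epsilon_ib_i(X_i)}_p\le C\beta_p\norm[\Big]{\sum_i\epsilon_ib_i(\omega_i)}_p.
\]
\end{proposition}

\begin{proof}
Let $A\subset[N]$ be a random set, independent of $\epsilon$, with $\IP(i\in A)\le q$ for all $i$. Consider the operator $\Phi\mapsto\IE[\Phi\mid A,(\epsilon_i)_{i\in A}]-\IE\Phi$ on functions $\Phi$ of $\epsilon$. Its norm is at most $2$ in $L^\infty$, and at most $\sqrt q$ in $L^2$ by the Walsh expansion. By the Riesz--Thorin theorem, for real $c_i$,
\begin{equation}\label{eq:thin}
\norm[\Big]{\sum_{i\in A}\epsilon_ic_i}_p\le2q^{1/p}\norm[\Big]{\sum_i\epsilon_ic_i}_p.
\end{equation}

Let $n_\ell$ be the number of occurrences of $x_\ell$ in $X$, and rank these occurrences in uniformly random order. For $s=0,1,\dots$, let $A_s$ consist of the positions whose rank lies in $(s\kappa_\ell,(s+1)\kappa_\ell]$, where $x_\ell$ is the value at that position. The pair $(A_s,X|_{A_s})$ has the law of $(A,\omega|_A)$, with $A$ constructed as follows. Take $(n_\ell)$ independent of $\omega$, and for each $\ell$ select uniformly $\min(\kappa_\ell,(n_\ell-s\kappa_\ell)_+)$ of the positions where $\omega$ equals $x_\ell$. Given $\omega$, each $i$ lies in $A$ with probability at most $q_s=\max_\ell\IP(n_\ell>s\kappa_\ell)$. By \eqref{eq:thin} and the triangle inequality, it suffices to show $\sum_sq_s^{1/p}\le C\beta_p$.

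On the one hand, $q_s=0$ for $s\ge N/\kmin$. On the other hand, put $y=e+p/\kmin$. For $s\ge ey/\log y$ we have $s/e\ge\sqrt y$, so Chernoff's bound gives
\[
q_s^{1/p}\le(e/s)^{s\kmin/p}\le\exp\big(-s(\log y)/(2y)\big).
\]
The sum is therefore also bounded by $Cy/\log y$.
\end{proof}

\section{Proofs of the concentration inequalities}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:V}]
It suffices to prove Theorem \ref{thm:V}. Given $X\in\Omega_\kappa$, an event of probability at least $N!/N^N\ge e^{-N}$, the vector $X$ has the law of $\omega$. So we may assume that $N$ is large in terms of $d$. We regard $V$ as a subspace of $\IR^N$ through $v\mapsto v\circ z$.

First we homogenize, as is customary for polynomials in independent variables (cf.\ \cite{Gin98}). Complete each term of $f$ to a product over exactly $d$ distinct coordinates by inserting the factor $1\in V$, and symmetrize. This gives a symmetric diagonal-free kernel $h$ of order $d$ with $f(z\circ\eta)=h[P_\eta]$ for all $\eta\colon[N]\to[N]$. As a function of each single $j_s$, it belongs to $V\otimes E$.

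Write $P_\pi=(P_\pi-P_{\xi^s})+P_{\xi^s}$ in the $s$-th argument of $h[P_\pi]$ and expand. By symmetry of $h$, each of the $2^d$ terms has the law of
\[
Y=h(P_\pi-P_{\xi^1},\dots,P_\pi-P_{\xi^k},P_{\xi^{k+1}},\dots,P_{\xi^d})
\]
for some $0\le k\le d$. By Lemma \ref{lem:dec}, it is enough to show that
\begin{equation}\label{eq:goal}
Y\preceq h(P_{\xi^1},\dots,P_{\xi^d}).
\end{equation}
This is trivial for $k=0$, so let $k\ge1$.

Color the points of $[N]$ independently and uniformly with $k$ colors. Let $J_1,\dots,J_k$ be the color classes and $I_s=\pi^{-1}(J_s)$. Put
\[
Y'=h\big(D_{I_1}(P_\pi-P_{\xi^1}),\dots,D_{I_k}(P_\pi-P_{\xi^k}),P_{\xi^{k+1}},\dots,P_{\xi^d}\big).
\]
Given $\pi,\xi^1,\dots,\xi^d$, this is a function of order $d$ of the colors. Its mean is $k^{-k}Y$, because $h$ is diagonal-free. By Lemma \ref{lem:reg}, there is $R=R(d,r)$ such that the event $\mathcal G$ that all $J_s$ are $R$-regular has probability at least $1-\gamma_d/2$. This event depends on the colors only. Hence Lemma \ref{lem:anti} implies
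\begin{equation}\label{eq:good}
\IP(\norm Y>t)\le\frac2{\gamma_d}\,\IP\big(\{2k^k\norm{Y'}>t\}\cap\mathcal G\big).
\end{equation}

Now condition on all the sets $I_s,J_s$, and assume that $\mathcal G$ holds. The restrictions $\sigma_s=\pi|_{I_s}$ are independent uniform bijections $I_s\to J_s$. So the $d$ arguments of $h$ in $Y'$ are independent, and the $s$-th one is $P_{\sigma_s}-D_{I_s}P_{\xi^s}$ for $s\le k$. When all other arguments are fixed, $h$ becomes a kernel $b$ of order one with $b_i\in V\otimes E$. Proposition \ref{prop:lin} therefore allows us to replace the $s$-th argument by $P_{\xi^s}$, for $s=1,\dots,k$ in turn. Together with \eqref{eq:good}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AW}]
Fix $p\ge2$. For a $k$-tensor $A$, put
\[
\nu_k(A)=K^k\sum_{\cI\in\mathcal P_k}p^{\abs\cI/2}\norm A_\cI.
\]
The inequality of Adamczak and Wolff \cite[Theorem 1.4]{AW15}, applied to the independent variables $X_i-\IE X_i$, states that
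\[
\norm{g(X)-\IE g(X)}_p\le C(d)\sum_{k=1}^d\nu_k(\IE\nabla^kg(X))
\]
for every polynomial $g$ of degree at most $d$. By Theorem \ref{thm:main}, also
\begin{equation}\label{eq:AW}
\norm{g(\omega)-\IE g(X)}_p\le C\sum_{k=1}^d\nu_k(\IE\nabla^kg(X)).
\end{equation}

Let $A_k=\IE\nabla^kf(X)$ and $B_k=\IE\nabla^kf(\omega)$. Take $\cI\in\mathcal P_k$ and a test tensor $y=\bigotimes_{I\in\cI}y^I$ as in the definition of $\norm\cdot_\cI$. Put $g=\langle\nabla^kf,y\rangle$. For $\mathcal J\in\mathcal P_l$ we have $\norm{\IE\nabla^lg(X)}_{\mathcal J}\le\norm{A_{k+l}}_{\cI\cup\mathcal J'}$, where $\mathcal J'$ is $\mathcal J$ shifted by $k$. Since $\langle A_k-B_k,y\rangle=\IE g(X)-\IE g(\omega)$, inequality \eqref{eq:AW} gives
\[
\nu_k(A_k)\le\nu_k(B_k)+C\sum_{l>k}\nu_l(A_l).
\]
By downward induction, $\sum_k\nu_k(A_k)\le C\sum_k\nu_k(B_k)$. Applying \eqref{eq:AW} to $f$, we conclude that
\[
\norm{f(\omega)-\IE f(\omega)}_p\le2\norm{f(\omega)-\IE f(X)}_p\le C\sum_{k=1}^d\nu_k(B_k).
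\]

Finally, apply this estimate to the polynomial $y\mapsto f(\Pi y+(\IE\omega_1)\eins)$. It agrees with $f$ on $\Omega_\kappa$, and its $k$-th derivative there is $\Pi^{\otimes k}\nabla^kf$. Hence $B_k$ may be replaced by $T_k$.

Let $\mu$ be the double minimum in the theorem and $p=c'\mu$. If $c'=c'(d)$ is small and $p\ge2$, the moment bound is at most $t/e$, and Markov's inequality bounds the tail by $e^{-p}$. If $p<2$, the assertion is trivial for $c\le c'/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
Write $f=\sum_{i<j<k}\omega_{ij}\omega_{jk}\omega_{ik}$. All entries of $\IE\nabla f$ are equal, so $T_1=0$. We have $\IE\nabla^2f=q(\eins_{\abs{e\cap e'}=1})_{e,e'}$, and $\nabla^3f$ is the indicator of the triples of edges that form a triangle. The norms of these tensors are estimated in the proof of \cite[Proposition 5.5]{AW15}. Up to absolute constants, the bounds are $qn^{3/2}$ and $qn$ for the second derivative, and $n^{3/2}$, $n^{1/2}$ and $1$ for the third, in increasing order of $\abs\cI$. The projection does not increase them. Since $K\le2\norm{\omega_1}_{\psi_2}=2(\log(1+1/q))^{-1/2}\le3\lambda$, Theorem \ref{thm:AW} gives the claim.
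\end{proof}

We turn to Theorem \ref{thm:two}. The plan is to prove estimates in the supremum norm and to transfer them to $L^p$ by symmetry. From now on kernels are real, constants depend on $d$ only, and $k\le d$. We write $(n)_k=n(n-1)\cdots(n-k+1)$.

Let $\mathcal B$ be the set of $N\times N$ matrices whose absolute row and column sums are at most one. By Birkhoff's theorem, it is the convex hull of the signed permutation matrices. Put
\[
\norm a_*=\max\{\abs{a(Q_1,\dots,Q_k)}\colon Q_1,\dots,Q_k\in\mathcal B\}.
\]
Let $\cH_k$ be the space of functions on $[N]^k$ that vanish off $[N]_k$ and sum to zero in each argument. Within $\IR^{[N]_k}$, this is the orthogonal complement of the functions that do not depend on some argument. A kernel is called \emph{harmonic} if it is symmetric and lies in $\cH_k\otimes\cH_k$. For $\phi\in\cH_k$ and $\bi\in[N]_k$, define
\[
\Lambda\phi(\bi)=\IE\big\langle\phi,(e_{i_1}-e_{i_1'})\otimes\dots\otimes(e_{i_k}-e_{i_k'})\big\rangle,
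\]
where $\bi'$ is uniform among the tuples in $[N]_k$ disjoint from $\bi$. Set $\Lambda\phi=0$ off $[N]_k$. We write $\Lambda_1a$ and $\Lambda_2a$ when $\Lambda$ acts on the variable $\bi$ or $\bj$ of a kernel $a$.

\begin{lemma}\label{lem:Lambda}
Let $N\ge4k$. Then $\Lambda$ maps $\cH_k$ to itself. For $a\in\cH_k\otimes\cH_k$, both $\norm{\Lambda_1a-a}_*$ and $\norm{\Lambda_2a-a}_*$ are at most $(C/N)\norm a_*$.
\end{lemma}

\begin{proof}
Expand the tensor product, and let $T\subset[k]$ be the set of primed positions in a term. For $s\in T$, the sum over $i_s'\notin\{i_1,\dots,i_k\}$ equals minus the sum over $i_s'\in\{i_1,\dots,i_k\}$. Since $\phi$ vanishes off $[N]_k$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda\phi(\bi)=\sum_{T\subset[k]}\frac1{(N-k)_{\abs T}}\sum_{\tau\in S_T}\phi(\bi\circ\tau),
\end{equation}
where $S_T$ is the group of permutations of $[k]$ fixing every point outside $T$. This proves the first claim.

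For an arbitrary kernel $a$, let $a^\tau(\bi,\bj)=a(\bi\circ\tau,\bj)$. We show that $\norm{a^\tau}_*\le N\norm a_*$ if $\tau$ is a transposition, say $\tau=(1\,2)$. Let $Q_1,Q_2$ be signed permutation matrices, with underlying permutations $\rho_1,\rho_2$. Adding indices modulo $N$, we have
\[
a^\tau(Q_1,\dots,Q_k)=\sum_{c=1}^N\sum_{i=1}^N\pm\,a\big(e_{i+c}e_{\rho_1(i)}^T,\ e_ie_{\rho_2(i+c)}^T,\ Q_3,\dots,Q_k\big).
\]
The inner sum equals
\[
\IE\,a\Big(\sum_i\pm\epsilon_ie_{i+c}e_{\rho_1(i)}^T,\ \sum_i\epsilon_ie_ie_{\rho_2(i+c)}^T,\ Q_3,\dots,Q_k\Big),
\]
so its absolute value is at most $\norm a_*$, as required. It follows that $\norm{a^\tau}_*\le N^{\abs T-1}\norm a_*$ for $\tau\in S_T$ and $T\ne\emptyset$. Inserting this into \eqref{eq:Lambda} proves the bound for $\Lambda_1$. The bound for $\Lambda_2$ follows by exchanging rows and columns.
\end{proof}

By a \emph{random array} we mean a uniformly chosen family of $2km$ distinct points $u_{st},u_{st}'\in[N]$, where $s\le k$ and $t\le m=\lfloor N/(2k)\rfloor$.

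\begin{lemma}\label{lem:harm}
Let $N\ge N_0(d)$. Every $F\colon S_N\to\IR$ of order $d$ has a unique representation $F(\pi)=\sum_{k=0}^da_k[P_\pi]$ with harmonic kernels $a_k$ of order $k$. Moreover, $\norm{a_k}_*\le C\norm F_\infty$.
\end{lemma}

\begin{proof}
A function of order $k$ can be written as $h[P_\pi]$ with $h$ symmetric and supported on $[N]_k\times[N]_k$. Let $a_k$ be the orthogonal projection of $h$ onto $\cH_k\otimes\cH_k$; it is again symmetric. On $[N]_k\times[N]_k$, the difference $h-a_k$ is a sum of kernels that do not depend on one of their $2k$ indices. Each of these defines a function of order $k-1$. This is clear if the missing index is some $j_s$. If it is $i_s$, use $j_s=\pi(i_s)$ as the summation variable instead. Existence follows by induction.

For the estimate, let $F=\sum_{l\le k}a_l[P_\pi]$ with $k\ge1$, and put $a=a_k$. Let $Q_1,\dots,Q_k$ be partial permutation matrices, that is, $0$--$1$ matrices in $\mathcal B$. Take independent random arrays $(u,u')$ and $(v,v')$, and set
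\[
W_s=\sum_{t,t'\le m}Q_s(u_{st},v_{st'})\,(e_{u_{st}}-e_{u'_{st}})(e_{v_{st'}}-e_{v'_{st'}})^T.
\]
By the definition of $\Lambda$,
\begin{equation}\label{eq:W}
\IE\,a(W_1,\dots,W_k)=\frac{m^{2k}}{(N)_k^2}\,(\Lambda_1\Lambda_2a)(Q_1,\dots,Q_k).
\end{equation}

For fixed arrays, choose $\rho\in S_N$ with $\rho(u_{st})=v_{st'}$ and $\rho(u'_{st})=v'_{st'}$ whenever $Q_s(u_{st},v_{st'})=1$. Then $P_\rho-\sum_{s\in S}W_s$ is a permutation matrix for each $S\subset[k]$. Taking a $k$-th order difference gives
\[
k!\,a(W_1,\dots,W_k)=\sum_{S\subset[k]}(-1)^{\abs S}\sum_{l\le k}a_l\Big[P_\rho-\sum_{s\in S}W_s\Big].
\]
Thus $\abs{a(W_1,\dots,W_k)}\le2^k\norm F_\infty$. A signed permutation matrix is a difference of two partial permutation matrices, so \eqref{eq:W} yields $\norm{\Lambda_1\Lambda_2a}_*\le C\norm F_\infty$. By Lemma \ref{lem:Lambda}, $\norm a_*\le2\norm{\Lambda_1\Lambda_2a}_*$ for large $N$. This bounds the top kernel. Subtracting $a[P_\pi]$ from $F$ and iterating bounds the others. Uniqueness follows by taking $F=0$.
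\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\mathcal F$ be the space of functions $F(\pi)=f(z\circ\pi)$ with $f$ of order $d$. Fix $F\in\mathcal F$, with harmonic kernels $a_k$. By uniqueness, $a_k$ is invariant under the permutations of the $\bj$-labels that preserve $z$. Hence $a_k(\bi,\bj)=h_k(\bi;z_{j_1},\dots,z_{j_k})$ for $\bj\in[N]_k$, with a function $h_k$ that we set to zero on the remaining points of $\cX^k$. Under this correspondence the two notions of harmonicity agree, which proves existence and uniqueness. We regard $h_k$ as a kernel by setting $h_k(\bi,\bj)=h_k(\bi;z_{j_1},\dots,z_{j_k})$ for \emph{all} $\bj\in[N]^k$. Then
\[
\tilde f(X)=\sum_kh_k[P_\xi],\qquad Z_k=h_k(D_{\epsilon^1}P_{\pi^1},\dots,D_{\epsilon^k}P_{\pi^k}).
\]

We first show that
\begin{equation}\label{eq:hk}
\norm{h_k}_*\le18^k\norm{a_k}_*\le C\norm F_\infty.
\end{equation}
For $n\le\kappa_\ell$, put $c_{\ell,n}=\kappa_\ell^n/(\kappa_\ell)_n\le e^n$. Let $\zeta_1,\dots,\zeta_L$ be independent complex variables of modulus $9$, where the argument of $\zeta_\ell$ has density
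\[
\frac1{2\pi}\Big(1+2\sum_{n=1}^{\kappa_\ell}9^{-n}c_{\ell,n}\cos(n\vartheta)\Big)\ge0.
\]
Then $\IE\zeta_\ell^n=c_{\ell,n}$ for $0\le n\le\kappa_\ell$. Define a matrix $G$ by $G(j,j')=\zeta_\ell/\kappa_\ell$ if $z_j=z_{j'}=x_\ell$, and $G(j,j')=0$ if $z_j\ne z_{j'}$. Suppose that $x_\ell$ occurs $n_\ell$ times among $z_{j_1},\dots,z_{j_k}$. Exactly $\prod_\ell(\kappa_\ell)_{n_\ell}$ tuples $\bj'\in[N]_k$ have the same values as $\bj$, so
\[
\IE\sum_{\bj'}a_k(\bi,\bj')\prod_sG(j_s,j_s')=h_k(\bi,\bj).
\]
That is, $h_k(Q_1,\dots,Q_k)=\IE\,a_k(Q_1G,\dots,Q_kG)$. For $Q_s\in\mathcal B$, the real and imaginary parts of $Q_sG$ lie in $9\mathcal B$. This proves \eqref{eq:hk}.

Next we record a standard transference argument. For $\rho\in S_N$, put $F^\rho(\pi)=F(\pi\rho)$. This function is again in $\mathcal F$. Since $P_{\pi\rho}=P_\rho P_\pi$, its kernels arise from $a_k$ and $h_k$ by multiplying every argument from the left by $P_\rho$. If $\varphi$ is a linear functional on $\mathcal F$ and $\rho$ is uniform, then
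\begin{equation}\label{eq:transfer}
\abs{\varphi(F)}\le c\norm F_\infty\text{ for all }F\in\mathcal F\quad\Longrightarrow\quad\norm{\varphi(F^\rho)}_p\le c\norm{f(\omega)}_p.
\end{equation}
Indeed, by the Hahn--Banach theorem $\varphi(F)=\sum_\tau w_\tau F(\tau)$ with $\sum_\tau\abs{w_\tau}\le c$, and each $F(\tau\rho)$ has the law of $f(\omega)$.

\emph{The right-hand inequalities.} Apply \eqref{eq:transfer} to $\varphi(F)=h_k(Q_1,\dots,Q_k)$ with fixed signed permutation matrices $Q_s$, using \eqref{eq:hk}. Then average over $Q_s=D_{\epsilon^s}P_{\pi^s}$, whose joint law is invariant under left multiplication by $P_\rho$. This gives $\norm{Z_k}_p\le C\norm{f(\omega)}_p$, the right-hand inequality in \eqref{eq:two1}.

Let $U=\IE P_\xi$ be the matrix with all entries $1/N$. The form $h_k$ vanishes if one of its arguments is $U$, since $h_k$ sums to zero in each $i_s$. If $I_1,\dots,I_k$ are the classes of an independent uniform coloring of $[N]$, it follows that
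\[
h_k[P_\xi]=k^k\,\IE\big[h_k(D_{I_1}(P_\xi-U),\dots,D_{I_k}(P_\xi-U))\bigm|\xi\big].
\]
For a fixed coloring, these arguments are independent and have independent centered rows. Symmetrization and the contraction principle give $\norm{b(D_I(P_\xi-U))}_p\le2\norm{b(D_\epsilon P_\xi)}_p$ for every kernel $b$ of order one. Using this and then Proposition \ref{prop:rev} in each argument, we get
\[
\norm{h_k[P_\xi]}_p\le(2k)^k\norm{h_k(D_{\epsilon^1}P_{\xi^1},\dots,D_{\epsilon^k}P_{\xi^k})}_p\le C\beta_p^k\norm{Z_k}_p.
\]
Summing over $k$ proves the right-hand inequality in \eqref{eq:two2}.

\emph{The left-hand inequalities.} Put $F_0=a_0$ and $F_k(\pi)=(\Lambda_2a_k)[P_\pi]$ for $k\ge1$. By Lemmas \ref{lem:Lambda} and \ref{lem:harm}, the functional $\varphi(F)=F(\mathrm{id})-\sum_kF_k(\mathrm{id})$ satisfies $\abs{\varphi(F)}\le\norm F_\infty/2$ for large $N$. Since $\varphi(F^\rho)=F(\rho)-\sum_kF_k(\rho)$, \eqref{eq:transfer} gives
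\begin{equation}\label{eq:Fk}
\norm{f(\omega)}_p\le2\sum_{k=0}^d\norm{F_k(\pi)}_p.
\end{equation}

Fix $k\ge1$ and take a random array $(u,u')$ independent of $\pi$. Let $I_s=\{u_{st},u'_{st}\colon t\le m\}$ and $\sigma_s=\pi|_{I_s}$, and let $\rho_s$ be the involution of $I_s$ exchanging $u_{st}$ and $u'_{st}$ for every $t$. Set
\[
W_s=P_{\sigma_s}-P_{\sigma_s\rho_s}=\sum_{i\in I_s}e_i(e_{\pi(i)}-e_{\pi(\rho_si)})^T.
\]
The $W_s$ are supported on disjoint sets of columns, so $a_k$ and $h_k$ agree on $(W_1,\dots,W_k)$. By the definition of $\Lambda$,
\[
F_k(\pi)=\frac{(N)_k}{(2m)^k}\,\IE\big[h_k(W_1,\dots,W_k)\bigm|\pi\big].
\]
Given the array and the sets $\pi(I_s)$, the $\sigma_s$ are independent uniform bijections, and $\abs{I_s}=2m\ge N/(2k)$. Jensen's inequality and Proposition \ref{prop:switch}, applied in each argument, yield
\[
\norm{F_k(\pi)}_p\le C\norm{Z_k}_p,\qquad\norm{F_k(\pi)}_p\le C\norm{h_k(P_{\xi^1},\dots,P_{\xi^k})}_p\le C\norm{h_k[P_\xi]}_p.
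\]
The last step is Lemma \ref{lem:dec}. With \eqref{eq:Fk}, the first estimate proves the left-hand inequality in \eqref{eq:two1}.

For \eqref{eq:two2}, it remains to show $\norm{h_k[P_\xi]}_p\le C\norm{\tilde f(X)}_p$. Resample each $\xi(i)$ independently with probability $1-s$. Given $\xi$, the expectation of the new value of $\tilde f(X)$ is
\[
\sum_kh_k[sP_\xi+(1-s)U]=\sum_ks^kh_k[P_\xi].
\]
So this polynomial in $s$ has $L^p$ norm at most $\norm{\tilde f(X)}_p$ for all $s\in[0,1]$. Interpolation at $d+1$ points bounds its coefficients.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
If $p<M$, then $\beta_p\le e+1$, and the claim follows from Theorem \ref{thm:main}. So let $p\ge M$. The conditional expectation of $g(X)$, given the numbers $n_1,n_2$ of ones in the two halves of $X$, is a polynomial $G(n_1,n_2)$ of degree at most $d$. The coefficient of $s^d$ in $G(s,n-s)$ does not depend on $n$. It equals $1$, because $G(s,M-s)=s^d$ for $s=0,\dots,M$.

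Take $n=\lfloor M\beta_p/2\rfloor$, so that $M\le n\le N/2$. A $d$-th difference with step $\lfloor n/d\rfloor$ shows that $\abs{G(s,n-s)}\ge c(d)n^d$ for some $s\in\{0,\dots,n\}$. The probability that $(n_1,n_2)=(s,n-s)$ is
\[
\binom{N/2}{s}\binom{N/2}{n-s}\Big(\frac MN\Big)^n\Big(1-\frac MN\Big)^{N-n}\ge\Big(\frac M{2n}\Big)^ne^{-2M}\ge e^{-4p}.
\]
Here we used $2n/M\le\beta_p$ and $\beta_p\log\beta_p\le e+p/M\le4p/M$. By Jensen's inequality, $\norm{g(X)}_p\ge e^{-4}c(d)n^d$. Since $n\ge M\beta_p/4$ and $\norm{f(\omega)}_p\le M^d$, the proof is complete.
\end{proof}

\end{document}
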